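# When do the innovations determine a quantum filter? A sharp photon-number criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavkin's filtering theorem expresses the quantum filter as a nonanticipating functional of the observations. We prove that it is a functional of the innovations alone whenever the photon number $N$ in the homodyned channels has tail $o(1/n)$. The system, the input state and the other observations are arbitrary. A tail $O(1/n)$ does not suffice. More precisely, we bound the probability that the record cannot be recovered from the innovations, and the bound is sharp up to a universal constant. We also prove pathwise uniqueness for the nonlinear pure-state filtering equation with arbitrary unbounded coefficients.

## 1. Background

Belavkin's main theorem [1, Theorem 4] concerns commuting nondemolition outputs $Y_1,\dots,Y_n$ of a system driven by a vacuum field. In his notation, the posterior mean of a signal $X$ satisfies
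$$
d\epsilon_t(X_t)=\epsilon_t(\mathbf Z^\star\mathbf F\mathbf Z)^-_+\,dt+\sum_i\kappa_t^i\,d\widetilde Y_i(t), \tag{1}
$$
where the $\widetilde Y_i$ are the innovation martingales. The filter and the gains $\kappa^i$ are functionals of the past of $Y$. The theorem does not say that they are functionals of the noise $\widetilde Y$ driving (1), or that the solution is unique. The first question is the quantum form of the Frost–Kailath innovations problem.

The best previous results known to me are the following.

* **Quantum innovations.** Bouten and van Handel [2, Proposition 4.5] proved that observations and innovations generate the same filtration for finite-dimensional systems whose controls are semimartingales adapted to the innovations. They expected more general conditions to suffice.
* **Infinite-dimensional equations.** Gatarek and Gisin [3] proved pathwise uniqueness in examples with self-adjoint coupling. Mora and Rebolledo [4] proved weak existence and uniqueness in law for unbounded coefficients dominated by a control operator. Kolokoltsov proved strong well-posedness, including for mixed states, for bounded couplings [5] and for finitely many closed unbounded couplings in the control-operator framework [6]. See also his survey [7].
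* **Classical innovations.** Allinger and Mitter [8] proved equivalence for a signal of finite mean energy independent of the noise. Heunis and Lucic [9] treated a dependent model. Üstünel and Zakai [10] proved invertibility of adapted shifts under conditions such as exponential integrability of the Malliavin derivative of the drift. Üstünel [11] characterized equivalence by an entropy identity. Tsirelson [12] showed that equivalence can fail.

## 2. Results

### Setting

Fix $T<\infty$ and $d\in\{1,2,\dots,\infty\}$. Let $\gamma$ be Wiener measure on $\mathsf W=C_0([0,T])^d$, with coordinate filtration $\mathcal W_t$. Write $|\cdot|$ for the $\ell^2$ norm. The Fock space of $d$ homodyned channels is $\Gamma=L^2(\gamma)$. The quadratures act as multiplication by $y^j_t$, and the number operator $N$ equals $k$ on the $k$th Wiener chaos.

A *model* consists of:

* a separable Hilbert space $\mathcal K$, carrying the system and all other channels, observed or not;
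* an increasing family $\mathcal C_t$ of abelian von Neumann algebras on $\mathcal K$, describing photon counts, initial measurements or any other side observations;
* a unit vector $\xi\in\mathcal K\otimes\Gamma$ (mixed states are included by purification);
* unitaries $U_t$ satisfying Belavkin's output condition: $U_T^*bU_T=U_t^*bU_t$ for $b\in\mathcal C_t\otimes L^\infty(\mathcal W_t)$.

Feedback and adaptive detector phases may be part of $U$. Put $\Psi=U_T\xi$ and $\langle w(N)\rangle=\langle\Psi,w(N)\Psi\rangle$.

By the spectral theorem, $\mathcal K$ embeds isometrically in $L^2(S,\mathcal S_T,\nu;\ell^2)$, with $\nu$ a probability and $\mathcal C_t$ acting as $L^\infty(\mathcal S_t)$ for a filtration $\mathcal S_t$. Then $\Psi$ becomes an $\ell^2$-valued function $F$ of $\omega=(y,\zeta)\in\mathsf W\times S$. The law and filtration of the measurement record are
$$
P=\rho\,Q,\qquad Q=\gamma\otimes\nu,\qquad \rho=\|F\|^2,\qquad \mathcal F_t=\mathcal W_t\otimes\mathcal S_t .
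$$

Let $Y(\omega)=y$. There is an essentially unique predictable $u$ such that
$$
B_t=Y_t-\int_0^tu_s\,ds
$$
is a $P$-Brownian motion (§3). In Belavkin's setting, $B$ is the homodyne innovation, by uniqueness of the semimartingale decomposition. Put
$$
\mathcal I_t=\sigma(B_s:s\le t)\vee\mathcal S_t .
$$
A counting process is the sum of the jumps of its innovation, and an initial observable differs from its innovation by a constant. So for these side observations,
$$
\mathcal I_t\subseteq\sigma(\widetilde Y_s:s\le t)\subseteq\mathcal F_t. \tag{2}
$$
All such relations are understood modulo $P$-null sets. Finally, define
$$
\mathrm{err}=\inf_{\Phi\text{ measurable}}P\big(\Phi(B,\zeta)\ne Y\big),\qquad
\Lambda=\liminf_{n\to\infty}\frac{\langle N\wedge n\rangle}{\log n}.
$$

### Statements

**Theorem A.** *In every model, $\mathrm{err}\le2^{15}\Lambda$. If $\Lambda=0$, then $\mathcal I_t=\mathcal F_t$ for all $t\le T$. In particular this holds if $\langle N\rangle<\infty$, or merely $\langle1_{N>n}\rangle=o(1/n)$.*

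**Theorem B (sharpness).** *There is a constant $C$ such that, for every $p\in(0,1]$, some model with $d=1$ and vacuum input has*
$$
\mathrm{err}=p,\qquad \langle1_{N>n}\rangle\le Cp/n\quad(n\ge1).
$$
*In particular $\Lambda\le C\,\mathrm{err}$ in these models.*

**Corollary C (exact moment condition).** *Let $w$ be concave and nondecreasing on $[0,\infty)$, with $w(0)=0$. The condition $\langle w(N)\rangle<\infty$ implies $\mathcal I_t=\mathcal F_t$ in all models if and only if*
$$
\sum_{n\ge1}w(n)/n^2=\infty .
$$

Thus a finite moment of order $N/\log N$ suffices, and one of order $N/\log^{1+\varepsilon}N$ does not.

To apply this to (1), realize all channels on Wiener space, with coordinates $w^k$ that include the $y^j$. For vacuum input, the Hudson–Parthasarathy equation [13] gives, for $\Psi_t=U_t\xi$,
$$
\Psi_t=\xi+\int_0^tK_s\Psi_s\,ds+\sum_k\int_0^tL_{k,s}\Psi_s\,dw^k_s. \tag{3}
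$$
The coefficients are linear maps on a subspace $\mathcal D_t$, and satisfy
$$
2\operatorname{Re}\langle v,K_tv\rangle+\sum_k\|L_{k,t}v\|^2=0\qquad(v\in\mathcal D_t). \tag{4}
$$
In [1], $K=\widehat Z^-_+$ and $L_k=\widehat Z^k_+$. Write $L_t$ for the column $(L_{k,t})_k$. For an independent Wiener path $z$, put $y^\theta=y\cos\theta+z\sin\theta$.

**Theorem D (Belavkin's theorem strengthened).** *Suppose the observations are homodyne currents, photon counts and initial observables. If $\Lambda=0$, then every posterior mean, and every coefficient of (1) whenever that equation applies, is a nonanticipating functional of $\widetilde Y$ alone. Moreover, $\Lambda=0$ in each of the following cases.*

*(a) Unbounded coefficients. The input is vacuum, (3) and (4) hold, and $\int_0^T\|K_t\Psi_t\|\,dt<\infty$. For $0<c<1$, the operator $c^N$ preserves $\mathcal D_t$ and commutes with $K_t$ and $L_{k,t}$. (This expresses the absence of feedback from the homodyned channels.)*

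*(b) Rough feedback. The input is vacuum, and $K_t(y),L_t(y)$ are uniformly bounded system operators depending predictably on $y$. For some $p>2$, the quantity $\delta_t=\|K_t(y)-K_t(y^\theta)\|+\|L_t(y)-L_t(y^\theta)\|$ satisfies*
$$
\int_0^T\|\delta_t\|_{L^p(\gamma\otimes\gamma)}^2\,dt=o\big(\theta^2\log(1/\theta)\big)\qquad(\theta\to0).
$$

*(c) Non-vacuum input. $U$ is a Hudson–Parthasarathy evolution with uniformly bounded system coefficients. The total photon number $N_{\rm tot}$ on $[0,T]$ satisfies $\liminf_n\langle\xi,(N_{\rm tot}\wedge n)\xi\rangle/\log n=0$.*

When every channel is homodyned, the pure-state form of (1) is
$$
d\psi=\Big(K+\sum_j\big(a_jL_j-\tfrac12a_j^2\big)\Big)\psi\,dt+\sum_j(L_j-a_j)\psi\,dB^j,\qquad a_j=\operatorname{Re}\langle\psi,L_j\psi\rangle. \tag{5}
$$
Here $\mathcal D_t$ is any linear subspace of a separable system space. A *solution* is a continuous adapted process of unit vectors such that $\psi_t\in\mathcal D_t$ almost everywhere, $K\psi$ and $L_j\psi$ are progressively measurable, $\int_0^T\|K\psi\|\,dt<\infty$ almost surely, and (5) holds.

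**Theorem E (uniqueness).** *Assume only (4). Any two solutions $\psi,\phi$ of (5) on the same filtered space, with the same Brownian motion, satisfy*
$$
E\Big[e^{-\int_0^t\sum_j\|L_j(\psi+\phi)\|^2ds}\,\|\psi_t-\phi_t\|^2\Big]\le E\|\psi_0-\phi_0\|^2 .
$$
*Hence pathwise uniqueness holds, without closability, a control operator or a moment bound.*

### Two classical consequences

1. Take $\mathcal K=\mathbb C$ and $\Psi=\sqrt\rho$. Then $\langle N\rangle$ is the squared $L^2$ norm of the Malliavin derivative of $\sqrt\rho$. So innovations and observations are equivalent for every law of finite Fisher information relative to Wiener measure.

2. Let $Y=W+\int h\,dt$, with $h$ independent of the Brownian motion $W$ and $\|h\|^2=\int_0^T|h|^2dt<\infty$ almost surely. Take $\mathcal K=L^2(\text{law of }h)$ and $\Psi=\exp(\frac12\int h\,dy-\frac14\|h\|^2)$. Given $h$, the photon number is Poisson with mean $\|h\|^2/4$, so $\langle N\wedge n\rangle\le E\min(\|h\|^2/4,n)$. The Allinger–Mitter condition $E\|h\|^2<\infty$ therefore weakens to $\Pr(\|h\|^2>n)=o(1/n)$.

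**Scope.** These results strengthen the conclusion of Belavkin's theorem for the detectors of [1, Corollary 3] and their mixtures. His formula for the gains is unchanged. I do not treat arbitrary operator-valued detector matrices, and the constant $2^{15}$ is not optimized.

**Sources of ideas.** The proof of Theorem A combines the Hellinger process [14], the Maurey–Pisier Gaussian rotation [15], and a logarithmic maximal-function estimate in the spirit of Crippa–De Lellis [16] and Ambrosio–Bruè–Trevisan [17]. The counterexample modifies Tsirelson's [12].

## 3. Proof of Theorem A

### Preliminaries

Let $\rho_t$ be the càdlàg density martingale in the usual augmentation of $\mathcal F_t$, and let $\rho^c$ be its continuous martingale part. The Kunita–Watanabe decomposition gives a predictable $v$ with
$$
d[\rho^c,Y^j]_t=v^j_t\,dt,\qquad \int_0^T|v_t|^2dt\le[\rho^c]_T<\infty.
$$
Set $r_t=\sqrt{\rho_{t-}}$ and $u_t=v_t/r_t^2$, with $u_t=0$ where $r_t=0$. Under $P$ we have $\inf_t\rho_t>0$, hence $\int_0^T|u|^2dt<\infty$. Girsanov's theorem for absolutely continuous measures [14, III.3.11] shows that $B=Y-\int u\,dt$ is a $P$-Brownian motion.

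Fix everywhere-defined versions of $r$ and of the $\ell^2$-valued process $u$ that are predictable for the uncompleted filtration on $(0,T]$. Then, with no exceptional set,
$$
y=y'\text{ on }[0,t]\quad\Longrightarrow\quad u_t(y,\zeta)=u_t(y',\zeta). \tag{6}
$$

Adjoin an independent Wiener path $z$. Write $\widehat Q=Q\otimes\gamma$, with expectation $\widehat E$ and augmented product filtration $\widehat{\mathcal F}_t$. Put $\omega^\theta=(y^\theta,\zeta)$. The rotation
$$
R(y,\zeta,z)=(y\cos\theta+z\sin\theta,\ \zeta,\ -y\sin\theta+z\cos\theta)
$$
preserves $\widehat Q$ and the filtration. The record component of $R^j(\omega,z)$ is $\omega^{j\theta}$. Define
$$
\Delta(\theta)=1-\widehat E\sqrt{\rho(\omega)\rho(\omega^\theta)} .
$$

**Proposition 1.** *For every probability density $\rho$, there is a measurable $\Phi$ with*
$$
P\big(\Phi(B,\zeta)\ne Y\big)\le2^{15}\lambda,\qquad \lambda=\liminf_{\theta\downarrow0}\frac{\Delta(\theta)}{\theta^2\log(1/\theta)} .
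$$

We prove this in four steps. Throughout, $m\ge2$ is an integer and $0<m\theta\le1$.

### Step 1. Regularity of the drift

Write a tilde for composition with $R$. We claim that
$$
\widehat E\int_0^Tr_t\tilde r_t\,|u_t-\tilde u_t|^2dt\le\frac{8\Delta(\theta)}{\cos\theta}. \tag{7}
$$

For $\eta>0$, put
$$
G_t=\sqrt{(\rho_t+\eta)(\tilde\rho_t+\eta)},\qquad u^\eta=\frac{v}{r^2+\eta},\qquad
M=\int\frac{d\rho^c}{r^2+\eta}-\int\frac{d\tilde\rho^c}{\tilde r^2+\eta}.
$$
In Itô's formula for $G$, the continuous second-order term is $-\frac18G_-\,d[M]$. The jump corrections are nonpositive, because $(a,b)\mapsto\sqrt{ab}$ is concave. Thus $G+\frac18\int G_-\,d[M]$ is a nonnegative local supermartingale, and
$$
\widehat EG_T+\tfrac18\widehat E\int_0^TG_-\,d[M]\le\widehat EG_0\le1+\eta .
$$
The covariation densities of $M$ with the independent Brownian motions $y$ and $z$ are $u^\eta-\tilde u^\eta\cos\theta$ and $-\tilde u^\eta\sin\theta$. Hence
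$$
d[M]\ge\big(|u^\eta|^2+|\tilde u^\eta|^2-2\cos\theta\;u^\eta\!\cdot\tilde u^\eta\big)dt\ge\cos\theta\,|u^\eta-\tilde u^\eta|^2dt .
$$
Since $\widehat EG_T\ge1-\Delta(\theta)$, Fatou's lemma as $\eta\downarrow0$ gives (7).

### Step 2. Stable records

Call $\omega$ *stable* if, for almost every $t$, we have $r_t(\omega)>0$ and
$$
\gamma\big\{z:\ r_t(\omega^{j\theta})\ge\tfrac12r_t(\omega)\text{ for all }0\le j\le m\big\}\ge\tfrac78 . \tag{8}
$$
We claim that $P(\text{stable})\to1$ along any sequence of pairs $(\theta,m)$ with $m^2\Delta(\theta)\to0$.

Let
$$
\Sigma=\sum_{j=0}^{m-1}\Big|\sqrt{\rho(\omega^{(j+1)\theta})}-\sqrt{\rho(\omega^{j\theta})}\Big|.
$$
Then $\widehat E\Sigma^2\le2m^2\Delta(\theta)$. The triangle inequality for conditional $L^2$ norms gives
$$
\Big|\sqrt{\rho_t(\omega^{j\theta})}-\sqrt{\rho_t(\omega)}\Big|^2\le\widehat E[\Sigma^2\mid\widehat{\mathcal F}_t]\qquad(j\le m).
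$$
By Doob's inequality, $D=\sup_t\max_{j\le m}|r_t(\omega^{j\theta})-r_t(\omega)|$ tends to zero in $\widehat Q$-probability. It therefore tends to zero in $P\otimes\gamma$-probability. Since $\inf_tr_t>0$ $P$-almost surely, Markov's inequality gives
$$
P(\text{not stable})\le8\,(P\otimes\gamma)\big(D>\tfrac12\inf_tr_t\big)\longrightarrow0 .
$$

### Step 3. Two records with the same innovation

Define
$$
f_t=\theta^{-1}\sqrt{r_t\tilde r_t}\,|u_t-\tilde u_t|,\qquad
f_t^*=\sup_{k\ge1}\frac1k\sum_{j=0}^{k-1}f_t\circ R^j,
$$
$$
g_t(\omega)^2=\int f_t^*(\omega,z)^2\,\gamma(dz),\qquad q_t=\frac{g_t}{r_t}\quad(q_t=0\text{ if }r_t=0).
$$
The $L^2$ maximal ergodic inequality for the measure-preserving map $R$ states that $\widehat E(f_t^*)^2\le4\widehat Ef_t^2$. The variable $q_t$ is $\mathcal F_t$-measurable, and $\rho_t=r_t^2$ holds $dt\otimes Q$-almost everywhere. So (7) yields
$$
E_P\int_0^Tq_t^2\,dt\le E_Q\int_0^Tg_t^2\,dt\le\frac{32\,\Delta(\theta)}{\theta^2\cos\theta}. \tag{9}
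$$

Let $\omega=(y,\zeta)$ and $\omega'=(y',\zeta)$ be stable records with square-integrable drifts and $B(\omega)=B(\omega')$. Then $h=y'-y$ is a Cameron–Martin path, with $\dot h_t=u_t(\omega')-u_t(\omega)$. Put $a(t)^2=\int_0^t|\dot h_s|^2ds$. We claim that
$$
a(T)\ge m\theta\quad\Longrightarrow\quad\log m\le256\int_0^T\big(q_t(\omega)^2+q_t(\omega')^2\big)dt. \tag{10}
$$

Fix $t$ such that $\theta\le a(t)\le m\theta$ and the stability conditions hold at $t$ for both records. Let $k=\lceil a(t)/\theta\rceil$. Then $k\le m$ and $a(t)\le k\theta\le2a(t)$.

Let $A$ consist of those $z$ in the set (8) for which $f_t^*(\omega,z)\le4g_t(\omega)$. By Chebyshev's inequality, $\gamma(A)\ge13/16$. For $z\in A$, telescoping along the rotation gives
$$
|u_t(\omega)-u_t(\omega^{k\theta})|\le\frac{2k\theta f_t^*(\omega,z)}{r_t(\omega)}\le16\,a(t)\,q_t(\omega). \tag{11}
$$
Define $A'$ in the same way from $\omega'$.

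The path $b=\cot(k\theta)\,h(\cdot\wedge t)$ has Cameron–Martin norm at most $a(t)/(k\theta)\le1$. By the Cameron–Martin formula and Pinsker's inequality, translation by $b$ changes the $\gamma$-measure of any set by at most $1/2$. Hence $\gamma(A'+b)\ge5/16$. So there is $z\in A$ with $z'=z-b\in A'$. For this pair,
$$
y\cos k\theta+z\sin k\theta=y'\cos k\theta+z'\sin k\theta\qquad\text{on }[0,t].
$$
By (6), the two rotated records have the same drift at time $t$. Applying (11) to both gives
$$
|\dot h_t|\le16\,a(t)\big(q_t(\omega)+q_t(\omega')\big).
$$
Thus $(\log a^2)'\le512\,(q_t(\omega)^2+q_t(\omega')^2)$ for almost every $t$ with $\theta\le a(t)\le m\theta$. Integrating over these times proves (10).

### Step 4. Decoding

Represent the conditional law of $Y$ given $(B,\zeta)$ as the law of $Y'=\Phi(B,\zeta,V)$, where $\Phi$ is measurable and $V$ is an independent uniform variable. Then $\omega'=(Y',\zeta)$ has law $P$, and $B(\omega')=B(\omega)$ almost surely. By (9) and (10),
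$$
\Pr\big(a(T)\ge m\theta\big)\le2P(\text{not stable})+\frac{2^{14}\Delta(\theta)}{\theta^2\cos\theta\,\log m}.
$$
We may assume $\lambda<\infty$. Let $\theta\to0$ along a sequence realizing $\lambda$, and take $m=\lfloor\theta^{-1/2}\rfloor$. Then
$$
m\theta\to0,\qquad m^2\Delta(\theta)\to0,\qquad \log m\sim\tfrac12\log(1/\theta).
$$
By Step 2, $\Pr(Y'\ne Y)\le2^{15}\lambda$. By Fubini's theorem, the same bound holds for some fixed value of $V$. This proves Proposition 1. ∎

### Completion of the proof

Mehler's formula gives
$$
\widehat E\langle F(\omega),F(\omega^\theta)\rangle=\langle\cos^N\theta\rangle. \tag{12}
$$
For $\theta^2=2/n$, the inequalities $1-\theta^2/2\le\cos\theta\le e^{-\theta^2/2}$ give
$$
\frac{k\wedge n}{2n}\le1-\cos^k\theta\le\frac{k\wedge n}{n}. \tag{13}
$$
By Cauchy–Schwarz in $\ell^2$, $\Delta(\theta)\le\langle1-\cos^N\theta\rangle\le\langle N\wedge n\rangle/n$. Since $\theta^2\log(1/\theta)\sim(\log n)/n$, we obtain $\lambda\le\Lambda$. Hence $\mathrm{err}\le2^{15}\Lambda$.

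Now suppose $\Lambda=0$, and fix $t$. Apply Proposition 1 on $[0,t]$ to the density $E_Q[\rho\mid\mathcal F_t]$. Its innovation is the restriction of $B$. Its function $\Delta$ is no larger than that of $\rho$, by conditional Cauchy–Schwarz. So $Y|_{[0,t]}$ is $\mathcal I_t$-measurable, and $\mathcal I_t=\mathcal F_t$.

The last assertion of the theorem follows from $\langle N\wedge n\rangle=\sum_{k=0}^{n-1}\langle1_{N>k}\rangle$. ∎

## 4. Sharpness

### Proof of Theorem B

For $k\ge1$, put
$$
t_k=2^{1-k}T,\qquad I_k=(t_{k+1},t_k],\qquad \varepsilon_k=2^{-k},\qquad x_k(y)=|I_k|^{-1/2}(y_{t_k}-y_{t_{k+1}}).
$$
Let $\tau(x)=2\operatorname{dist}(x,\mathbb Z)$. Define
$$
\varphi_k=\tau(x_{k+1}/\varepsilon_{k+1}),\qquad u_t=\varepsilon_k|I_k|^{-1/2}\varphi_k\quad(t\in I_k).
$$
The process $u$ is predictable, and $\int_0^Tu^2dt\le1$. Set
$$
F=e^V,\qquad V=\tfrac12\int u\,dy-\tfrac14\int u^2dt=\sum_kV_k,\qquad V_k=\tfrac12\varepsilon_k\varphi_kx_k-\tfrac14\varepsilon_k^2\varphi_k^2 .
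$$
Then $F$ is a unit vector of $\Gamma$ with finite moments of all orders. The law $P=F^2\gamma$ has drift $u$.

**The record cannot be decoded.** Let $\beta$ be a Brownian motion. For an integer $J$, choose $\phi_J$ uniform on $[0,1]$ and independent of $\beta$, and define
$$
\phi_k=\tau\big(x_{k+1}(\beta)/\varepsilon_{k+1}+\phi_{k+1}\big)\qquad(k<J).
$$
For each real $c$, the map $x\mapsto\tau(c+x)$ preserves the uniform law on $[0,1]$. So each $\phi_k$ is uniform and independent of $\beta$, and these joint laws are consistent in $J$. Kolmogorov's theorem gives an infinite sequence $(\phi_k)$ with the same properties. Put
$$
Y^*_t=\beta_t+\int_0^t\sum_k\varepsilon_k|I_k|^{-1/2}\phi_k1_{I_k}(s)\,ds.
$$
Then $\varphi_k(Y^*)=\phi_k$.

Any finite family of the $\phi_k$ with $t_{k+1}\le t$ is a function of $\beta|_{[0,t]}$ and a single $\phi_J$. Hence the increments of $\beta$ after $t$ are independent of $(\beta,Y^*)|_{[0,t]}$. So $Y^*$ is a weak solution of $dY=u(Y)\,dt+d\beta$. Since $\int u^2dt$ is bounded, Girsanov's theorem shows that $Y^*$ has law $P$.

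Thus, under $P$, the variable $\varphi_1(Y)$ is uniform and independent of $B$. It follows that $P(\Phi(B)=Y)=0$ for every $\Phi$.

**The photon-number tail.** Let $0<\theta\le1/2$, and write $\nabla^2_\theta G=G(y^\theta)-2G(y)+G(y^{-\theta})$. By (12),
$$
\|\nabla^2_\theta F\|_2^2=\big\langle6-8\cos^N\theta+2\cos^N2\theta\big\rangle .
$$
The function of $N$ on the right is nonnegative, by the same identity applied to a single chaos. It is at least $6-8/e>1$ when $N\theta^2\ge2$. Therefore
$$
\langle1_{N\ge2/\theta^2}\rangle\le\|\nabla^2_\theta F\|_2^2. \tag{14}
$$

Let $\Theta_k=1+|x_k(y)|+|x_k(z)|+|x_{k+1}(y)|+|x_{k+1}(z)|$. Its moments are finite and independent of $k$. The function $\alpha\mapsto\varepsilon_k\varphi_k(y^\alpha)$ is continuous and bounded by $\varepsilon_k$. Its first two derivatives are bounded by $4\Theta_k$, except at the corners, where $x_{k+1}(y^\alpha)\in\frac12\varepsilon_{k+1}\mathbb Z$. Consequently the function $\alpha\mapsto V_k(y^\alpha)$:

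* is bounded by $\varepsilon_k\Theta_k$;
* is Lipschitz with constant $C\Theta_k^2$;
* has second derivative bounded by $C\Theta_k^2$ away from the corners.

In polar coordinates, $x_{k+1}(y^\alpha)=\varrho\cos(\alpha-\vartheta)$, where $\vartheta$ is uniform, independent of $\varrho$, and $\Pr(\varrho\ge|\ell|)=e^{-\ell^2/2}$. A level $\ell$ is therefore hit for some $|\alpha|\le\theta$ with probability at most $(2\theta/\pi)e^{-\ell^2/2}$. Summing over the lattice, a corner occurs in $[-\theta,\theta]$ with probability at most $C\theta/\varepsilon_k$. Hölder's inequality now gives
$$
\|V_k(y^\theta)-V_k(y)\|_8\le C\min(\varepsilon_k,\theta),\qquad
\|\nabla^2_\theta V_k\|_4\le C\min\big(\varepsilon_k,\ \theta^2+\theta(\theta/\varepsilon_k)^{1/8}\big).
$$
Summing separately over $\varepsilon_k\le\theta$ and $\varepsilon_k>\theta$, we get
$$
\|V(y^\theta)-V(y)\|_8\le C\theta\log(1/\theta),\qquad\|\nabla^2_\theta V\|_4\le C\theta .
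$$
Taylor's formula for the exponential yields
$$
\|\nabla^2_\theta F\|_2\le3\|F\|_4\Big(\|\nabla^2_\theta V\|_4+2\|V(y^\theta)-V(y)\|_8^2\Big)\le C\theta .
$$
By (14), $\langle F,1_{N>n}F\rangle\le C/n$ for all $n\ge1$.

**The model.** Let $\mathcal K=\mathbb C^2\otimes\Gamma$, and let $\mathcal C_t$ be the diagonal matrices on $\mathbb C^2$. Let $U_t$ exchange the $[0,t]$ tensor factors of the two copies of $\Gamma$. The output condition holds. Take the vacuum-input state
$$
\xi=\big(\sqrt{1-p}\;e_0\otimes1+\sqrt p\;e_1\otimes F\big)\otimes1 .
$$
With probability $1-p$ the output is vacuum and $Y=B$. With probability $p$ the output is $F$, and every decoder fails almost surely. Hence $\mathrm{err}=p$ and $\langle1_{N>n}\rangle\le Cp/n$. ∎

The vector $F$ is also the terminal value of (3) with $L_t=u_t/2$ and $K_t=-u_t^2/8$. These coefficients satisfy Belavkin's conditions $\int\|L_t\|^2dt<\infty$ and $\int\|K_t\|\,dt<\infty$. So, in the presence of feedback, integrability of the coefficients of (3) does not by itself ensure that the innovations determine the record.

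### Proof of Corollary C

By concavity, on the nonnegative integers
$$
w(k)=bk+\sum_{n\ge1}c_n(k\wedge n),\qquad b\ge0,\quad c_n=2w(n)-w(n-1)-w(n+1)\ge0 .
$$
Also $\sum_{k\ge1}(k\wedge n)/k^2$ is comparable to $1+\log n$. Thus $\sum w(k)/k^2=\infty$ exactly when $b>0$ or $\sum c_n(1+\log n)=\infty$.

Suppose the series diverges. If $\Lambda>0$, then $\langle N\wedge n\rangle\ge c(1+\log n)$ for some $c>0$ and all $n$, which forces $\langle w(N)\rangle=\infty$. So $\langle w(N)\rangle<\infty$ implies $\Lambda=0$, and Theorem A applies.

Suppose the series converges. The model of Theorem B with $p=1$ has $\langle N\wedge n\rangle\le C(1+\log n)$. It therefore has $\langle w(N)\rangle<\infty$ and $\mathrm{err}=1$. ∎

## 5. Proof of Theorem D

Posterior means and the coefficients of (1) are adapted to the observation filtration. If $\Lambda=0$, Theorem A and (2) identify this filtration with that of $\widetilde Y$. It remains to check the three cases.

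**(a)** Let $\chi_t=c^N\Psi_t$. An Itô integral against a homodyned coordinate raises $N$ by one, and an integral against any other coordinate preserves $N$. So $\chi$ solves (3) with $L_j$ replaced by $cL_j$ in the homodyned channels. Itô's formula and (4) give
$$
1-\|\chi_T\|^2=(1-c^2)\int_0^T\sum_{j\text{ homodyned}}\|c^NL_{j,t}\Psi_t\|^2dt .
$$
Divide by $1-c^2$ and let $c\uparrow1$. By monotone convergence and (4),
$$
\langle N\rangle=\int_0^T\sum_{j\text{ homodyned}}\|L_{j,t}\Psi_t\|^2dt\le2\int_0^T\|K_t\Psi_t\|\,dt<\infty .
$$

**(b)** Regard $\Psi_t$ as a process with values in the system space. It solves a linear equation with bounded coefficients, so its moments of every order are bounded on $[0,T]$. Let $\tilde\Psi$ be the solution with $y$ replaced by $y^\theta$ and the other noises unchanged. Subtract the two equations and use $dy^\theta=\cos\theta\,dy+\sin\theta\,dz$. The Itô isometry gives
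$$
E\|\Psi_t-\tilde\Psi_t\|^2\le C\int_0^tE\Big[\|\Psi_s-\tilde\Psi_s\|^2+(\delta_s^2+\theta^2)\|\tilde\Psi_s\|^2\Big]ds .
$$
By (12) and the inequalities of Hölder and Gronwall,
$$
2\langle1-\cos^N\theta\rangle=E\|\Psi_T-\tilde\Psi_T\|^2=o\big(\theta^2\log(1/\theta)\big).
$$
The lower bound in (13) gives $\Lambda=0$.

**(c)** Let $\mathsf S_t$ be the unitary scattering coefficient. Let $G_t=c^{N_{\rm tot}[0,t]}$, where $0<c<1$. On the span of the exponential vectors, define $\partial_t(v\otimes e(f))=v\otimes f(t)\otimes e(f)$. Then $\int_0^T\|\partial_t\eta\|^2dt=\|N_{\rm tot}^{1/2}\eta\|^2$.

The bounded process $G_t$ commutes with the system coefficients and satisfies $dG_t=(c-1)G_t\,dN_{\rm tot}[0,t]$. The quantum Itô formula [13] therefore gives, for $\eta$ in this span,
$$
\|\eta\|^2-\langle U_T\eta,G_TU_T\eta\rangle=(1-c)\int_0^T\big\|G_t^{1/2}\big(L_tU_t\eta+\mathsf S_tU_t\partial_t\eta\big)\big\|^2dt .
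$$
Divide by $1-c$ and let $c\uparrow1$. With $C_L^2=\int_0^T\|L_t\|^2dt$, we obtain
$$
\|N_{\rm tot}^{1/2}U_T\eta\|\le\|N_{\rm tot}^{1/2}\eta\|+C_L\|\eta\|.
$$
This extends to the domain of $N_{\rm tot}^{1/2}$, for which the exponential span is a core.

Split $\xi=\xi'+\xi''$, where $\xi'=1_{N_{\rm tot}\le n}\,\xi$. Since $N\le N_{\rm tot}$,
$$
\langle N\wedge n\rangle^{1/2}\le\|N_{\rm tot}^{1/2}\xi'\|+C_L+\sqrt n\,\|\xi''\|\le\sqrt2\,\langle\xi,(N_{\rm tot}\wedge n)\xi\rangle^{1/2}+C_L .
$$
Hence $\Lambda=0$. ∎

## 6. Proof of Theorem E

By (4), $\int_0^T\sum_j\|L_j\psi\|^2dt\le2\int_0^T\|K\psi\|\,dt<\infty$ almost surely, and likewise for $\phi$. So all integrals in (5) exist and the Hilbert-space Itô formula applies. Put
$$
b_j=\operatorname{Re}\langle\phi,L_j\phi\rangle,\quad \alpha_j=a_j-b_j,\quad \beta_j=\operatorname{Re}\langle\psi-\phi,L_j(\psi+\phi)\rangle,\quad c=\operatorname{Re}\langle\psi,\phi\rangle .
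$$
Polarizing (4) gives
$$
\langle K\psi,\phi\rangle+\langle\psi,K\phi\rangle+\sum_j\langle L_j\psi,L_j\phi\rangle=0 .
$$
After this cancellation, the drift of $c$ is
$$
\sum_j\Big(\alpha_j\operatorname{Re}\big(\langle\phi,L_j\psi\rangle-\langle\psi,L_j\phi\rangle\big)-\tfrac12\alpha_j^2c\Big).
$$
Expanding $\beta_j$ shows that the real part in this expression equals $\alpha_j-\beta_j$. Since $c\le1$, the drift is at least
$$
\sum_j\big(\tfrac12\alpha_j^2-\alpha_j\beta_j\big)\ge-\tfrac12\sum_j\beta_j^2 .
$$
Now $\|\psi-\phi\|^2=2-2c$, so its drift is at most
$$
\sum_j\beta_j^2\le\|\psi-\phi\|^2\sum_j\|L_j(\psi+\phi)\|^2 .
$$
The process inside the expectation in Theorem E is therefore a nonnegative local supermartingale, which proves the inequality. The exponential factor is almost surely positive, so pathwise uniqueness follows. ∎

If the domains and coefficients are Borel, the Yamada–Watanabe theorem [18] (weak existence and pathwise uniqueness imply strong existence) now shows that every solution of (5) with a deterministic initial vector is adapted to $B$.
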